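\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sP}{\mathscr P}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Stratified Spaces with the spectrum of the round sphere]
{On Stratified Spaces with the \\ spectrum of the round sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
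We show that the spectrum of the Laplace operator on functions does not detect
the singularities of a stratified space. In every dimension $n\geq 3$ we
construct a compact connected singular Witt space, with an iterated cone-edge
metric of constant curvature one, whose Laplacian has exactly the eigenvalues
and multiplicities of the round sphere $S^n$. For $n\geq 4$ the space can be
chosen not to be a topological manifold. It follows that Euclidean balls of
dimension at least four are Dirichlet and Neumann isospectral to balls in
singular flat cones. We also exhibit a simple edge space that is isospectral to
a smooth five-sphere. The proofs are explicit and rest on a Molien formula for
quotients of branched spheres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

The spectral geometry of singular spaces seeks to relate the singularities of a
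space to the eigenvalues of its geometric operators. Its most basic inverse
problem is a version of the question of Kac \cite{Kac}: do the eigenvalues of
the Laplacian reveal whether there are any singularities at all?

The analytic foundations go back to Cheeger \cite{Che}. Br\"uning and Seeley
\cite{BS1,BS2} obtained resolvent expansions near conical points and near
strata of conical type, and Mazzeo and Vertman \cite{MV} studied the heat trace
on simple edge spaces. For stratified spaces of arbitrary depth, Albin,
Leichtnam, Mazzeo and Piazza \cite{ALMP} developed the elliptic theory of
iterated cone-edge metrics. With spectral geometry in view, Hartmann, Lesch and
Vertman \cite{HLV1} identified the domains of Dirac and Laplace type operators
under a spectral gap condition, and then established the asymptotics of the
resolvent trace \cite{HLV2}.

In these expansions the singular strata contribute terms of their own, which
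may include logarithms and non-local invariants of the links. One might
therefore expect that a singular space never has the spectrum of a smooth one.
The round sphere looks like the safest case. By a theorem of Tanno \cite{Tan1},
a closed Riemannian manifold with the spectrum of $S^n$, $n\leq 6$, is
isometric to $S^n$.

Our main result shows that this expectation fails, even for the round
three-sphere. Throughout, the Laplacian $\Delta\geq 0$ acts on functions and is
the Friedrichs extension from the regular part. This involves no choice: on our
spaces the differential $d$ on functions has only one closed extension, and
$\Delta=d^*d$. Two spaces are \emph{isospectral} if their Laplacians have the
same eigenvalues with the same multiplicities.

\begin{theorem}\label{main}
For every $n\geq 3$ there exists a compact stratified Witt space $X$ of
dimension $n$ with an iterated cone-edge metric, such that the following hold.
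\begin{enumerate}
\item[i)] The regular part of $X$ is connected and has constant curvature one.
\item[ii)] $X$ has a stratum of codimension two with cone angle $4\pi$. In
particular, $X$ is not isometric to a smooth Riemannian manifold.
\item[iii)] $X$ is isospectral to the round unit sphere $S^n$.
\end{enumerate}
For $n\geq 4$ one can choose $X$ such that it is not a topological manifold.
\end{theorem}

Thus the heat trace, the wave trace and the determinant of $X$ are exactly
those of the sphere. In dimension three, $X$ is obtained by cutting $S^3$ into
its sixteen orthants and gluing them together in a different way. Passing to
cones gives the corresponding statement for the round drum.

\begin{theorem}\label{balls}
For every $n\geq 4$ there exists a singular flat cone of dimension $n$ whose
unit ball about the vertex has the same Dirichlet spectrum, and the same
Neumann spectrum, as the unit ball of $\R^n$.
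\end{theorem}

The spaces in Theorem \ref{main} have depth at least two. The phenomenon
occurs in depth one as well, with a smooth partner that is no longer round.

\begin{theorem}\label{edge}
There exists a compact connected simple edge space of dimension five, with cone
angle $4\pi$ along its edge, which is isospectral to a smooth homogeneous
metric on $S^5$.
\end{theorem}

We now compare these theorems with earlier work. Positive answers to the
question above are known in special classes. Suleymanova \cite{Sul} obtained
them for certain surfaces and four-manifolds with isolated conical points. For
orbifolds, Dryden, Gordon, Greenwald and Webb \cite{DGGW} detect primary strata
of odd codimension. Sutton \cite{Sut} proved that a singular orbifold and a
manifold with a common finite Riemannian cover are never isospectral. Our
spaces $X$ have a common finite \emph{branched} cover with $S^n$, so that
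result does not extend to branched covers. Gittins et al.\ \cite{GGK} detect
orbifold singularities of codimension at most three from the spectra on
functions and on one-forms together.

In the negative direction, Gordon and Rossetti \cite{GR} showed that the
spectrum on forms of middle degree can miss orbifold singularities. On
functions, isospectral pairs of singular spaces have been constructed by Shams,
Stanhope and Webb \cite{SSW}, Adelstein and Sandoval \cite{AS} and Tadman
\cite{Tad}. We know of no earlier example of a connected singular stratified
space which is isospectral on functions to a closed manifold.

All our examples contain a cone angle greater than $2\pi$. They are not
orbifolds, and we do not settle the question for connected orbifolds stated in
\cite{GGK}, nor the case of isolated conical points. We make no claim about the
spectra on forms, and the spectral gap condition of \cite{HLV1} is not assumed.

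The method is elementary. We separate variables on a cone as in \cite{Che} and
encode the spectrum in a generating function, as Ikeda \cite{Ike} did for lens
spaces. The multiplicities then count lattice points of given $\ell^1$-norm, a
point of view due to Lauret, Miatello and Rossetti \cite{LMR}. The new
observation is that branching $S^3$ along the Hopf link doubles every such
count except the one at the origin, and that dividing by an involution undoes
precisely this doubling.

\section{The Laplace operator on stratified spaces}

We recall the geometric setting briefly and refer to \cite{ALMP} and
\cite[\S 2]{HLV1} for details.

\subsection{Iterated cone-edge metrics}
A compact smoothly stratified space consists of a dense open manifold $M$, the
regular part, and finitely many singular strata of codimension at least two.
Near each point of a singular stratum $Y$ it is a bundle of cones over a
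compact stratified space $F$ of smaller depth, the link. An \emph{iterated
cone-edge metric} is a Riemannian metric on $M$ which near such a point has the
form
\begin{equation}\label{metric}
g=dx^2+x^2g_F+\phi^*g_Y+h .
\end{equation}
Here $x$ is the radial function, $\phi$ is the projection to $Y$, $g_Y$ is a
Riemannian metric on $Y$, and $g_F$ restricts to iterated cone-edge metrics on
the links. The tensor $h$ is smooth on the resolution and has norm $O(x)$.

A space of depth one is a \emph{simple edge space}. If the link is a circle,
its length is the \emph{cone angle}. A space is \emph{Witt} if the rational
middle perversity intersection cohomology of every even dimensional link
vanishes in the middle degree.

\subsection{The domain of the Laplacian}
For a Riemannian manifold $M$ we write $H^1(M)$ for the space of all
$f\in L^2(M)$ with $df\in L^2$, and $H^1_0(M)$ for the closure of
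$C_0^\infty(M)$ in $H^1(M)$. The Friedrichs extension has the domain
\begin{equation}\label{domain}
\sD(\Delta)=\{f\in H^1_0(M)\mid \Delta f\in L^2(M)\},
\end{equation}
where $\Delta f$ is taken in the sense of distributions on $M$. The following
cutoff argument is standard.

\begin{lemma}\label{capacity}
Assume that $M$ admits a Lipschitz function $\varrho:M\to(0,\infty)$ such that,
for all $\varepsilon>0$, the set $\{\varrho\geq\varepsilon\}$ is compact and
$\vol\{\varrho<\varepsilon\}\leq C\varepsilon^2$. Then $H^1_0(M)=H^1(M)$.
\end{lemma}

\begin{proof}
For $0<\varepsilon<\frac12$ let $\chi_\varepsilon$ be $0$ on
$\{\varrho\leq\varepsilon^2\}$, be $1$ on $\{\varrho\geq\varepsilon\}$, and be
$\log(\varrho/\varepsilon^2)/\log(1/\varepsilon)$ in between. The integral of
$\varrho^{-2}$ over any shell $\{s\leq\varrho<2s\}$ is at most $4C$. The region
$\{\varepsilon^2\leq\varrho\leq\varepsilon\}$ is covered by
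$O(\log(1/\varepsilon))$ such shells. Hence
\[
\|d\chi_\varepsilon\|^2_{L^2}=O\bigl(1/\log(1/\varepsilon)\bigr),
\qquad \varepsilon\to0 .
\]
If $f\in H^1(M)$ is bounded, it follows that $\chi_\varepsilon f\to f$ in
$H^1(M)$. Each $\chi_\varepsilon f$ has compact support and thus lies in
$H^1_0(M)$. Bounded functions are dense in $H^1(M)$, by truncation of real and
imaginary parts.
\end{proof}

\subsection{Warped products}
Let $N$ be a Riemannian manifold, possibly incomplete and possibly with
boundary, and let $f:N\to(0,\infty)$ be smooth. Let $F$ be a Riemannian
manifold without boundary, with Friedrichs Laplacian $\Delta_F$. We write
$N\times_fF$ for the product with the metric $g_N+f^2g_F$. Its Laplacian is the
operator associated with the closure of the form $Q[v]=\|dv\|^2_{L^2}$ on
smooth functions of compact support in $N\times F$. These functions need not
vanish on $\partial N\times F$. For closed manifolds the next statement is the
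idea behind the examples of Ejiri \cite{Eji}.

\begin{proposition}\label{warped}
If $F$ and $F'$ have the same dimension and $\Delta_F$, $\Delta_{F'}$ are
unitarily equivalent, then the Laplacians of $N\times_fF$ and $N\times_fF'$ are
unitarily equivalent.
\end{proposition}

\begin{proof}
Put $b=\dim F$. Then $L^2(N\times_fF)$ is the Hilbert space tensor product of
$L^2(N,f^b\,d\vol_N)$ and $L^2(F)$. On the algebraic tensor product
$\mathscr E_F=C_0^\infty(N)\otimes H^1_0(F)$ we have
\begin{equation}\label{form}
Q[v]=\int_N\Bigl(\|d_Nv\|^2_{L^2(F)}
+f^{-2}\|\Delta_F^{1/2}v\|^2_{L^2(F)}\Bigr)f^b\,d\vol_N .
\end{equation}
The space $C_0^\infty(N)\otimes C_0^\infty(F)$ is a core for $Q$, because it
approximates each element of $C_0^\infty(N\times F)$ in $C^1$ with supports in
a fixed compact set. Its closure contains $\mathscr E_F$, since $f$ and $1/f$
are bounded on compact subsets of $N$. Hence $\mathscr E_F$ is a core as well.

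Let $U$ be a unitary operator with $U\Delta_F=\Delta_{F'}U$. It maps
$H^1_0(F)=\sD(\Delta_F^{1/2})$ onto $H^1_0(F')$. So the unitary operator
$I\otimes U$ maps $\mathscr E_F$ onto $\mathscr E_{F'}$, and it preserves
\eqref{form}. It therefore intertwines the closed forms and their operators.
\end{proof}

\section{Branched spheres and their quotients}

\subsection{Admissible cones}
Let $\cC$ be the flat two dimensional cone of angle $4\pi$. It has polar
coordinates $r\geq0$, $\theta\in\R/4\pi\Z$ and the metric
$dr^2+r^2d\theta^2$. We use two complex valued functions on $\cC$,
\begin{equation}\label{wz}
w=re^{i\theta/2},\qquad z=re^{i\theta}.
\end{equation}
The first is a homeomorphism $\cC\to\C$. The second is a double cover branched
at the vertex, and a local isometry elsewhere. Changing the sign of
$\operatorname{Im}w$ is the isometry $\theta\mapsto-\theta$, and changing the
sign of $\operatorname{Re}w$ is the isometry $\theta\mapsto2\pi-\theta$. Each
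of them maps $z$ to $\overline z$.

On the product $\widetilde K=\cC^a\times\R^d$ we have the $2a+d$ real
coordinates
\begin{equation}\label{coordinates}
\operatorname{Re}w_1,\ \operatorname{Im}w_1,\ \ldots,\
\operatorname{Re}w_a,\ \operatorname{Im}w_a,\ t_1,\ \ldots,\ t_d .
\end{equation}
Changing the signs of any of them is an isometry of $\widetilde K$.

\begin{definition}
An \emph{admissible cone} is a quotient $K=\widetilde K/\Gamma$, where $\Gamma$
is a group of sign changes of the coordinates \eqref{coordinates}, each element
of which changes an even number of signs. With
$R^2=r_1^2+\cdots+r_a^2+|t|^2$ we put
\[
\widetilde S=\{R=1\}\subset\widetilde K,\qquad
S(K)=\widetilde S/\Gamma,\qquad n=\dim S(K)=2a+d-1 .
\]
\end{definition}

Products of admissible cones are admissible. The Euclidean space $\R^{n+1}$ is
admissible, and $S(\R^{n+1})=S^n$. The map
$\Pi=(z_1,\ldots,z_a,t):\widetilde S\to S^n$ is a branched cover of degree
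$2^a$, and is a local isometry where all $r_i>0$.

\subsection{The stratification}
For $p\in\widetilde S$ let $I_p=\{i\mid r_i(p)=0\}$, and let $\Gamma_p$ be the
stabilizer of $p$. We stratify $S(K)$ by the connected components of the sets
on which the pair $(I_p,\Gamma_p)$ is constant. The regular part $M$ is given
by $I_p=\varnothing$, $\Gamma_p=\{1\}$.

\begin{proposition}\label{stratified}
Let $K$ be an admissible cone of dimension $n+1\geq2$. Then $S(K)$ is a compact
stratified Witt space with an iterated cone-edge metric. Its regular part is
connected and locally isometric to $S^n$.
\end{proposition}

\begin{proof}
The coordinates \eqref{coordinates} identify $\widetilde S$ topologically with
$S^n$, and $\Gamma$ with a subgroup of $SO(n+1)$. The preimage of $M$ is the
complement of finitely many great subspheres of codimension at least two. So
$M$ is connected, and $\Pi$ shows that it is locally isometric to $S^n$.

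We verify \eqref{metric} by induction on $n$. For $n=1$ the space $S(K)$ is a
circle. Let $n\geq2$ and let $p\in\widetilde S$ lie over a singular stratum.
For $i\notin I_p$, the function $r_ie^{i(\theta_i-\theta_i(p))}$ maps a narrow
sector of the $i$-th factor $\cC$ isometrically onto a sector of $\R^2$. An
element of $\Gamma_p$ acts on this factor trivially or by one sign change, and
in the latter case it becomes complex conjugation. Hence a conical
neighborhood of $p$ is $\Gamma_p$-equivariantly isometric to a conical open
subset of $\cC^{|I_p|}\times\R^{d'}$, on which $\Gamma_p$ again acts by even
numbers of sign changes.

Write $\R^{d'}=\R^{e+1}\times\R^{d''}$, where $\R^{e+1}$ is the subspace fixed
by $\Gamma_p$. It contains the image of $p$. The cone
$K'=(\cC^{|I_p|}\times\R^{d''})/\Gamma_p$ is admissible. Its dimension $n-e$ is
at least two, since $I_p\neq\varnothing$ or some element of $\Gamma_p$ changes
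at least two signs. Near the image of $p$, the space $S(K)$ is isometric to an
open subset of $S(\R^{e+1}\times K')$, and the stratum corresponds to $S^e$.
With $F=S(K')$ and with $x$ the distance to $S^e$, the metric is
\begin{equation}\label{join}
g=dx^2+\sin^2\!x\;g_F+\cos^2\!x\;g_{S^e}.
\end{equation}
This is \eqref{metric} with the smooth tensor
$h=(\sin^2x-x^2)g_F-\sin^2\!x\,g_{S^e}$, whose norm is $O(x^2)$. The induction
hypothesis applies to the link $F$.

Finally, each link is homeomorphic to the quotient of a sphere of positive
dimension by a finite group of rotations. It is thus a rational homology
manifold with the rational cohomology of a sphere. Its rational intersection
cohomology equals its cohomology, and the Witt condition follows.
\end{proof}

\subsection{The form domain}
Let $n\geq2$. For $p\in\widetilde S$ let $\varrho(p)$ be the second smallest of
the absolute values of the $n+1$ real coordinates of $\Pi(p)$. This function is
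Lipschitz and $\Gamma$-invariant. We put
\[
\widetilde S^\circ=\{\varrho>0\},\qquad M^\circ=\widetilde S^\circ/\Gamma .
\]

\begin{lemma}\label{formdomain}
The group $\Gamma$ acts freely on $\widetilde S^\circ$, the set $M^\circ$ is an
open subset of $M$ of full measure, and
\[
H^1_0(M^\circ)=H^1_0(M)=H^1(M)=H^1(M^\circ).
\]
Consequently the Laplacian of $S(K)$ has the domain
\begin{equation}\label{domain2}
\sD(\Delta)=\{f\in H^1(M^\circ)\mid \Delta f\in L^2(M^\circ)\}.
\end{equation}
\end{lemma}

\begin{proof}
If $I_p\neq\varnothing$ or $\Gamma_p\neq\{1\}$, then at least two of the
coordinates \eqref{coordinates} vanish at $p$. If one of
$\operatorname{Re}w_i$, $\operatorname{Im}w_i$ vanishes, then
$\operatorname{Im}z_i=0$, and if both vanish, then $z_i=0$. So at least two
real coordinates of $\Pi(p)$ vanish, and $\varrho(p)=0$. This proves that the
action is free and that $M^\circ\subset M$.

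The set $\{\varrho<\varepsilon\}$ is mapped by $\Pi$ into the
$O(\varepsilon)$-neighborhood of finitely many great subspheres of codimension
two, so it has volume $O(\varepsilon^2)$. Hence $M^\circ$ has full measure and
Lemma \ref{capacity} applies to it. The inclusions
\[
H^1_0(M^\circ)\subset H^1_0(M)\subset H^1(M)\subset H^1(M^\circ)
\]
are therefore equalities. In particular $M$ and $M^\circ$ have the same
Friedrichs Laplacian, and \eqref{domain2} follows from \eqref{domain}.
\end{proof}

\section{A Molien formula for the spectrum}

Let $K=(\cC^a\times\R^d)/\Gamma$ be an admissible cone. By a \emph{monomial} we
mean a function on $\widetilde K$ of the form
\begin{equation}\label{monomial}
t^\beta\prod_{l=1}^a r_l^{|m_l|+2j_l}e^{im_l\theta_l},\qquad
m_l\in\tfrac12\Z,\quad j_l\in\N_0,\quad\beta\in\N_0^d .
\end{equation}
It is homogeneous of degree $k=|\beta|+\sum_l(|m_l|+2j_l)\in\frac12\N_0$.
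Distinct monomials are linearly independent. Let $\sP_k$ be the span of the
monomials of degree $k$, with $\sP_k=0$ for $k<0$. The group $\Gamma$ acts on
$\sP_k$, and we write $\sP_k^\Gamma$ for the invariants.

\begin{definition}
The \emph{Hilbert series} of $K$ is the formal series
\[
H_K(u)=\sum_{k\in\frac12\N_0}\dim\sP_k^\Gamma\;u^k .
\]
\end{definition}

The invariants of a product group on a tensor product are the tensor product of
the invariants. Hence
\begin{equation}\label{multiplicative}
H_{K_1\times K_2}=H_{K_1}\cdot H_{K_2},\qquad H_{\R^d}(u)=(1-u)^{-d}.
\end{equation}

\begin{theorem}\label{molien}
Let $K$ be an admissible cone of dimension $n+1\geq3$. The Laplacian of $S(K)$
has discrete spectrum. Its eigenvalues are among the numbers $k(k+n-1)$,
$k\in\frac12\N_0$, and their multiplicities $\mu_k\geq0$ are given by
\begin{equation}\label{molienformula}
\sum_k\mu_k\,u^k=(1-u^2)\,H_K(u).
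\end{equation}
\end{theorem}

\begin{proof}
We identify functions on $S(K)$ with $\Gamma$-invariant functions on
$\widetilde S$. Let $V_k$ be the space of restrictions of elements of
$\sP^\Gamma_k$ to $\widetilde S$. By homogeneity
$\dim V_k=\dim\sP_k^\Gamma$. Since $R^2\sP^\Gamma_{k-2}\subset\sP^\Gamma_k$, we
have $V_{k-2}\subset V_k$. \medskip

\textbf{Step 1:} We diagonalize the differential expression $\Delta$ on $V_k$.
Let $L\geq0$ be the Laplacian of the flat metric on the part of $\widetilde K$
where all $r_l>0$. On a single factor $\cC$ we have
\[
-\bigl(\partial_r^2+r^{-1}\partial_r+r^{-2}\partial_\theta^2\bigr)\,
r^{|m|+2j}e^{im\theta}=-4j(|m|+j)\,r^{|m|+2j-2}e^{im\theta},
\]
and the right hand side vanishes for $j=0$. Since $L$ commutes with $\Gamma$,
it maps $\sP^\Gamma_k$ to $\sP^\Gamma_{k-2}$. In polar coordinates
$L=-\partial_R^2-nR^{-1}\partial_R+R^{-2}\Delta$. Thus for $f\in\sP^\Gamma_k$
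we find on $\widetilde S^\circ$
\[
\Delta f=k(k+n-1)f+Lf .
\]
So $\Delta$ preserves $V_k$ and acts on $V_k/V_{k-2}$ as the scalar
$k(k+n-1)$. These scalars are strictly increasing in $k\geq0$. By induction on
$k$ we obtain
\begin{equation}\label{splitting}
V_k=E_k\oplus V_{k-2}=\bigoplus_{0\leq j\leq k/2}E_{k-2j},
\end{equation}
where $E_k=\{f\in V_k\mid\Delta f=k(k+n-1)f\}$. \medskip

\textbf{Step 2:} We show that $V_k\subset\sD(\Delta)$. Each $f\in V_k$ is
bounded, and it is smooth on $\widetilde S^\circ$. A factor
$r^{|m|+2j}e^{im\theta}$ is constant or has degree at least $\frac12$.
Therefore
\[
|df|^2\leq C\Bigl(1+\sum_{l=1}^a r_l^{-1}\Bigr).
\]
The right hand side is integrable, because $r_l=|z_l|$ is comparable to the
distance of $\Pi(p)$ from a great subsphere of codimension two. So
$f\in H^1(M^\circ)$. By Step 1, $\Delta f\in V_k$ is bounded as well. Now
\eqref{domain2} gives $f\in\sD(\Delta)$. \medskip

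\textbf{Step 3:} We show that the spaces $V_k$ span a dense subspace. Suppose
that $\varphi\in L^2(\widetilde S)$ is orthogonal to all monomials. Fix
$m\in(\frac12\Z)^a$ and push the finite complex measure
\[
\overline\varphi\;\prod_{l=1}^a r_l^{|m_l|}e^{im_l\theta_l}\;d\vol
\]
forward under the map $(r_1^2,\ldots,r_a^2,t):\widetilde S\to\R^{a+d}$. The
resulting measure has compact support and all its moments vanish. By the
Weierstrass approximation theorem it is zero.

The fibers of this map are the orbits of the torus $(\R/4\pi\Z)^a$, which acts
on $\widetilde S$ by translation in $\theta$ and preserves the volume. Since
all $r_l>0$ almost everywhere, the $m$-th Fourier coefficient of $\varphi$ with
respect to $\theta$ vanishes almost everywhere. This holds for all $m$, so
$\varphi=0$. Hence the monomials span a dense subspace of $L^2(\widetilde S)$.
Averaging over $\Gamma$, we see that the $V_k$ span a dense subspace of the
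invariant functions. \medskip

By \eqref{splitting} and Steps 2 and 3, the spaces $E_k$ consist of
eigenfunctions of the self-adjoint operator $\Delta$, belong to distinct
eigenvalues, and span a dense subspace. They are therefore the full
eigenspaces, and
\[
\mu_k=\dim E_k=\dim\sP_k^\Gamma-\dim\sP^\Gamma_{k-2}.
\]
This is \eqref{molienformula}.
\end{proof}

Theorem \ref{molien} applies in particular to $K=\R^{n+1}$. Comparing with this
case we obtain the following criterion.

\begin{corollary}\label{criterion}
If $K$ is an admissible cone of dimension $n+1\geq3$ and
$H_K(u)=(1-u)^{-(n+1)}$, then $S(K)$ is isospectral to $S^n$.
\end{corollary}

\section{Singular spaces with the spectrum of the round sphere}

\subsection{Two cones with the Hilbert series of Euclidean space}
On $\cC\times\cC$ and on $\cC\times\cC\times\R$ consider the following
involutions, which fix all coordinates not displayed:
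\begin{equation}\label{involutions}
\begin{aligned}
\delta:\ &(\theta_1,\theta_2)\mapsto(\theta_1+2\pi,\theta_2+2\pi),\\
\gamma:\ &(\theta_1,\theta_2)\mapsto(-\theta_1,-\theta_2),\\
\gamma':\ &(\theta_1,t)\mapsto(-\theta_1,-t).
\end{aligned}
\end{equation}
In the coordinates \eqref{coordinates}, $\delta$ is the map $w\mapsto-w$ and
changes four signs, while $\gamma$ and $\gamma'$ change two signs each. We thus
obtain admissible cones of dimensions four and five,
\[
K_4=(\cC\times\cC)/\langle\delta,\gamma\rangle,\qquad
K_5=(\cC\times\cC\times\R)/\langle\delta,\gamma'\rangle .
\]

\begin{proposition}\label{key}
We have $H_{K_4}(u)=(1-u)^{-4}$ and $H_{K_5}(u)=(1-u)^{-5}$.
\end{proposition}

\begin{proof}
The involution $\delta$ multiplies the monomial \eqref{monomial} by
$e^{2\pi i(m_1+m_2)}$. So the $\delta$-invariant monomials are those with
$m=(m_1,m_2)$ in the lattice
\[
\Lambda=\Z^2\cup\bigl(\Z+\tfrac12\bigr)^2 .
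\]
The norm $\|m\|=|m_1|+|m_2|$ takes integer values on $\Lambda$. For $k\geq1$
there are $4k$ points of norm $k$ in $\Z^2$. There are also $4k$ points of norm
$k$ in $(\Z+\frac12)^2$, namely
\[
\bigl(\pm(j+\tfrac12),\ \pm(k-j-\tfrac12)\bigr),\qquad 0\leq j\leq k-1 .
\]
With $A(u)=\sum_{k\geq1}4ku^k=4u(1-u)^{-2}$ we conclude
\begin{equation}\label{count}
\sum_{m\in\Lambda}u^{\|m\|}=1+2A(u),\qquad
\frac{1+A(u)}{(1-u^2)^2}=\frac1{(1-u)^4}.
\end{equation}
The dimension of the fixed space of an involution is the mean of its trace and
the trace of the identity. We apply this in each degree to the span of the
$\delta$-invariant monomials. The summation over $j_1,j_2$ always contributes
the factor $(1-u^2)^{-2}$.

The involution $\gamma$ permutes the monomials by $m\mapsto-m$. Only those with
$m=0$ contribute to its trace. By \eqref{count},
\[
H_{K_4}(u)=\frac{1}{2(1-u^2)^2}\Bigl(\bigl(1+2A(u)\bigr)+1\Bigr)
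=\frac1{(1-u)^4}.
\]

The involution $\gamma'$ replaces $m_1$ by $-m_1$ and multiplies by
$(-1)^\beta$. Only monomials with $m_1=0$, and hence $m_2\in\Z$, contribute to
its trace. We have
\[
\sum_{m_2\in\Z}u^{|m_2|}\cdot\sum_{\beta\geq0}(-u)^\beta
=\frac{1+u}{1-u}\cdot\frac1{1+u}=\frac1{1-u}.
\]
Using \eqref{count} once more, we obtain
\[
H_{K_5}(u)=\frac1{2(1-u^2)^2}
\Bigl(\frac{1+2A(u)}{1-u}+\frac1{1-u}\Bigr)=\frac1{(1-u)^5}.\qedhere
\]
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $b,c,d\in\N_0$ with $4b+5c+d=n+1$ and $b+c\geq1$. This is possible for
$n\geq3$. Put
\begin{equation}\label{family}
X=S(K),\qquad K=K_4^{\,b}\times K_5^{\,c}\times\R^d .
\end{equation}
By Proposition \ref{stratified}, $X$ is a compact stratified Witt space with an
iterated cone-edge metric, and i) holds. By \eqref{multiplicative} and
Proposition \ref{key} we have $H_K(u)=(1-u)^{-(n+1)}$. Corollary
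\ref{criterion} now gives iii).

For ii), choose $p\in\widetilde S$ at which $w_1=0$ while all other coordinates
\eqref{coordinates} are nonzero. Every nontrivial element of
$\langle\delta,\gamma\rangle$ or $\langle\delta,\gamma'\rangle$ changes the
sign of some coordinate other than $\operatorname{Re}w_1$ and
$\operatorname{Im}w_1$. So $\Gamma_p=\{1\}$, and the link in \eqref{join} is
the circle $S(\cC)$ of length $4\pi$. Small balls about the image of $p$ have
asymptotically twice the volume of Euclidean balls. Hence $X$ is not isometric
to a smooth Riemannian manifold.

For $n\geq4$ take $K=K_5\times\R^{n-4}$. Let $p$ be the point with $t=1$ in the
factor $\cC\times\cC\times\R$ and with all other coordinates zero. Its
stabilizer is $\{1,\delta\}$. So its image $q\in X$ has a neighborhood
homeomorphic to $(\R^4/\pm1)\times\R^{n-4}$, with $q$ corresponding to the
origin. The first factor is the cone over $\R P^3$. Hence
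\[
H_{n-2}(X,X\setminus\{q\};\Z)\cong H_1(\R P^3;\Z)=\Z/2\Z .
\]
On a topological $n$-manifold, with or without boundary, this local homology
group vanishes. So $X$ is not a topological manifold.
\end{proof}

\subsection{The three dimensional example}
We describe $Z=S(K_4)$ more concretely. The quotient
$\widetilde S/\langle\delta\rangle$ is the double cover of $S^3$ branched along
the Hopf link $\{z_1z_2=0\}$, and $\gamma$ is a lift of complex conjugation.
The group $\langle\delta,\gamma\rangle$ freely permutes the $64$ lifts of the
orthants of $S^3$. So $Z$, like $S^3$, consists of sixteen orthants.

The group acts by independent signs on the two planes $\operatorname{Re}w$ and
$\operatorname{Im}w$. Hence $K_4$ is homeomorphic to
$(\R^2/\pm1)\times(\R^2/\pm1)$, and $Z$ is homeomorphic to $S^3$. The singular
set of $Z$ is a graph with four vertices, which consists of
\begin{enumerate}
\item[a)] two linked circles of length $\pi$ and cone angle $\pi$, the images
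of $\{\operatorname{Im}w=0\}$ and $\{\operatorname{Re}w=0\}$;
\item[b)] two arcs of length $\pi$ and cone angle $4\pi$ joining these circles,
the images of $\{w_1=0\}$ and $\{w_2=0\}$.
\end{enumerate}
The first positive eigenvalue is $3$. Its eigenspace is spanned by the four
functions
\[
r_1\cos\theta_1,\quad r_2\cos\theta_2,\quad
\sqrt{r_1r_2}\,\cos\frac{\theta_1+\theta_2}2,\quad
\sqrt{r_1r_2}\,\cos\frac{\theta_1-\theta_2}2 .
\]
The last two take the place of the eigenfunctions $r_1\sin\theta_1$ and
$r_2\sin\theta_2$ of $S^3$.

\begin{remark}
The leading contribution of an edge of cone angle $2\pi\alpha$ to the heat
trace is proportional to $\alpha^{-1}-\alpha$ times the volume of the edge,
cf.\ \cite{Che}. In $Z$ the edges with $\alpha=\frac12$ and those with
$\alpha=2$ both have total length $2\pi$. Their contributions cancel, as they
must by Theorem \ref{main}.
\end{remark}

\begin{remark}
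The volume density of $K_4$ takes the values $\frac12$, $1$ and $2$. So the
largest volume density of $S(K_4^{\,b}\times\R^d)$ is $2^b$. The family
\eqref{family} therefore contains at least $\lfloor(n+1)/4\rfloor$ pairwise
non-isometric singular spaces with the spectrum of $S^n$.
\end{remark}

\section{Euclidean balls and other warped products}

The unit ball of an admissible cone $K$ is the set $\{R\leq1\}$. Its Dirichlet
and Neumann Laplacians are the Laplacians of the warped products
$(0,1)\times_R M$ and $(0,1]\times_R M$, respectively, where $M$ is the regular
part of $S(K)$.

\begin{proof}[Proof of Theorem \ref{balls}]
Let $K=K_4\times\R^{n-4}$. This cone is flat on its regular part and has a
stratum of cone angle $4\pi$. By the proof of Theorem \ref{main}, $S(K)$ is
isospectral to $S^{n-1}$. Both Laplacians have discrete spectrum, so they are
unitarily equivalent. We apply Proposition \ref{warped} with $f(R)=R$, first
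for $N=(0,1)$ and then for $N=(0,1]$.

For the fiber $S^{n-1}$ the two operators are the usual Dirichlet and Neumann
Laplacians of the Euclidean ball. Indeed, the cutoff argument of Lemma
\ref{capacity} with $\varrho=R$ shows that removing the origin does not change
either form domain.
\end{proof}

The same argument produces closed examples which depend on arbitrary functions.
Let $W$ be a compact connected Riemannian manifold of positive dimension, with
interior $W^\circ$. If $\partial W\neq\varnothing$, assume that the metric is a
product $ds^2+g_{\partial W}$ near the boundary. Let $f\in C^\infty(W)$ be
positive on $W^\circ$ and equal to $s$ near $\partial W$. The completion of
$W^\circ\times_fS^3$ is then a smooth closed Riemannian manifold, which near
$\partial W$ is the product of $\partial W$ and a Euclidean four-ball.

\begin{corollary}
Every closed Riemannian manifold of this form is isospectral to a compact
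connected singular stratified space with an iterated cone-edge metric.
\end{corollary}

\begin{proof}
Replace the fiber $S^3$ by the regular part of $Z=S(K_4)$ and complete. Near
$\partial W$ the new metric is $ds^2+s^2g_Z+g_{\partial W}$. Over $W^\circ$ and
near a singular stratum of $Z$, it is $g_W+f^2g$ with $g$ as in \eqref{join}.
In terms of the new radial function $\widetilde x=fx$ we have
$f\,dx=d\widetilde x-\widetilde x\,df/f$, and so this metric has the form
\eqref{metric}. There is again a stratum of cone angle $4\pi$.

By Lemma \ref{capacity}, removing the codimension four submanifold $\partial W$
from the smooth manifold does not change its Laplacian. The statement follows
from Proposition \ref{warped}.
\end{proof}

\section{A simple edge space with the spectrum of a smooth manifold}

Let $F=S(\cC\times\R)$ be the double cover of $S^2$ branched at two antipodal
points. We multiply its metric by $\frac14$. The Riemannian product
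$E=S^3\times F$ is a simple edge space. Its edge consists of two copies of the
unit sphere $S^3$, with cone angle $4\pi$.

\begin{lemma}\label{product}
The spectrum of $E$ consists of the numbers $p(p+2)+q(q+2)$, $p,q\in\N_0$,
where the pair $(p,q)$ contributes the multiplicity $(p+1)^2(q+1)$.
\end{lemma}

\begin{proof}
Put $v=u^{1/2}$. Counting monomials we find
\[
(1-u^2)H_{\cC\times\R}(u)=\frac{1+v}{1-v}\cdot\frac1{1-v^2}
=\sum_{q\geq0}(q+1)\,u^{q/2}.
\]
By Theorem \ref{molien} and the rescaling, $F$ has the eigenvalues
$4\cdot\frac q2(\frac q2+1)=q(q+2)$ with multiplicity $q+1$. The sphere $S^3$
has the eigenvalues $p(p+2)$ with multiplicity $(p+1)^2$. By \eqref{form} with
$f=1$, products of eigenfunctions of the two factors are eigenfunctions of $E$,
and they span a dense subspace.
\end{proof}

Let $g_0$ be the round metric of $S^5\subset\C^3$. Let $\xi$ be the unit vector
field generating scalar multiplication by $e^{is}$, and let $\eta$ be the dual
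one-form. We consider the $U(3)$-invariant Berger metric
\[
g_B=2g_0-\eta\otimes\eta .
\]
Its spectrum is known, cf.\ Tanno \cite{Tan2}; we include the short
computation.

\begin{lemma}\label{berger}
The spectrum of $(S^5,g_B)$ consists of the numbers $p(p+2)+q(q+2)$,
$p,q\in\N_0$, where the pair $(p,q)$ contributes the multiplicity
$\frac12(p+1)(q+1)(p+q+2)$.
\end{lemma}

\begin{proof}
The dual metric of $g_B$ is $\frac12(g_0^{-1}+\xi\otimes\xi)$. The volume form
of $g_B$ is a constant multiple of the round one and is preserved by $\xi$.
Hence $\Delta_B=\frac12(\Delta_0-\xi^2)$, where $\Delta_0$ is the round
Laplacian.

The space $L^2(S^5)$ is the orthogonal sum of the spaces $\mathcal H_{p,q}$ of
harmonic polynomials on $\C^3$ of bidegree $(p,q)$. On $\mathcal H_{p,q}$ we
have $\Delta_0=(p+q)(p+q+4)$ and $\xi=i(p-q)$, so that
$\Delta_B=p(p+2)+q(q+2)$. The Euclidean Laplacian maps the polynomials of
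bidegree $(p,q)$ onto those of bidegree $(p-1,q-1)$. Therefore
\begin{align*}
\dim\mathcal H_{p,q}&=\binom{p+2}2\binom{q+2}2-\binom{p+1}2\binom{q+1}2\\
&=\tfrac12(p+1)(q+1)(p+q+2).\qedhere
\end{align*}
\end{proof}

The two multiplicity functions agree after symmetrization. A related
factorization into an even and an odd part underlies the isospectral
homogeneous manifolds of An, Yu and Yu \cite{AYY}.

\begin{proof}[Proof of Theorem \ref{edge}]
We have
\[
\tfrac12(p+1)(q+1)(p+q+2)=\tfrac12(p+1)^2(q+1)+\tfrac12(p+1)(q+1)^2 .
\]
For each $\lambda$, the set of pairs $(p,q)$ with $p(p+2)+q(q+2)=\lambda$ is
invariant under exchanging $p$ and $q$. Summed over this set, the two terms on
the right hand side contribute equally. By Lemmas \ref{product} and
\ref{berger}, $\lambda$ thus has the same multiplicity on $E$ as on
$(S^5,g_B)$.
\end{proof}

\end{document}
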